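\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Surfaces with pointwise 1-type Gauss map]{Surfaces with pointwise 1-type Gauss map in Euclidean 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface in $\mathbb E^3$ has pointwise 1-type Gauss map if its unit normal $G$ satisfies $\Delta G=f(G+C)$ for a function $f$ and a constant vector $C$. The case $C=0$ characterizes constant mean curvature. We solve the classification problem for $C\neq0$ with no further hypothesis: the surface is an open part of a plane, of a cylinder over a parallel curve of a cycloid, or of a surface of revolution given by quadratures. We also list the complete examples. Apart from planes they exist only for $|C|<1$, and for each such value of $|C|$ there is, up to similarities and coverings, exactly one closed example, an immersed torus.
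\end{abstract}

\maketitle

\section{Introduction}

In 1987, Chen and Piccinni \cite{CP} began the study of submanifolds with finite type Gauss map. In the simplest case, the Gauss map differs from an eigenfunction of the Laplacian by a constant vector. Helicoids, catenoids and right circular cones satisfy an equation of the same form, but with a function in place of the eigenvalue. This led to the following notion \cite{KY,CCK}. An oriented surface $x:M\to\mathbb E^3$ has \emph{pointwise 1-type Gauss map} if its unit normal $G$ satisfies
\begin{equation}\label{main}
\Delta G=f\,(G+C)
\end{equation}
for a smooth function $f$ and a constant vector $C$. The Gauss map is of the \emph{first kind} if $C=0$, and of the \emph{second kind} if $C\ne0$.

The first kind is well understood. It occurs exactly when $G$ is a harmonic map, that is, when $M$ has constant mean curvature (CMC); see \cite{RV,D1}. For the second kind, \eqref{main} is an overdetermined system, and it has been studied one class of surfaces at a time. Chen, Choi and Kim \cite{CCK} treated surfaces of revolution and showed that right cones are the only ones of rational kind, apart from planes and CMC examples. Dursun \cite{D1} extended this work to rotational hypersurfaces. Helicoidal surfaces of polynomial and rational kind were considered by Choi, Kim and Kim \cite{CKK}. Ruled surfaces were classified by Choi, Kim and Yoon \cite{CKY}, and flat surfaces by Dursun \cite{D2}; these two papers found a family of non-circular cylinders. All of these results assume a special form of the surface. To our knowledge, the general question has remained open:

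\medskip
\noindent{\bf Problem.} Classify all surfaces in $\mathbb E^3$ with pointwise 1-type Gauss map of the second kind.
\medskip

In this paper we solve this problem. Throughout, $M$ is connected, and the coordinates are chosen so that $C=(0,0,c)$ with $c>0$.

\begin{theorem}\label{T1}
A surface in $\mathbb E^3$ satisfying \eqref{main} with $C=(0,0,c)$, $c>0$, is an open part of one of the following, up to a rigid motion preserving the vector $C$:
\begin{itemize}
\item[(i)] a plane;
\item[(ii)] a cylinder
\[
x(\theta,y)=\Big(\rho\sin\theta+\frac{\rho c}{4}(2\theta+\sin2\theta),\ y,\ -\rho\cos\theta-\frac{\rho c}{4}\cos2\theta\Big),
\]
where $\rho\neq0$ is a constant and $1+c\cos\theta\neq0$;
\item[(iii)] a surface of revolution, given away from its axis by
\begin{equation}\label{rot}
x=(r\cos\varphi,\,r\sin\varphi,\,t),\qquad r=\exp\int\cos\theta\,d\tau,\qquad t=\int r\sin\theta\,d\tau,
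\end{equation}
where $\theta(\tau)$ satisfies $1+c\cos\theta\ne0$ and
\begin{equation}\label{ode}
\big((1+c\cos\theta)\,\theta_\tau\big)_\tau=(c+\cos\theta)\sin\theta .
\end{equation}
\end{itemize}
Conversely, planes and the parametrized surfaces in {\rm(ii)} and {\rm(iii)} satisfy \eqref{main}.
\end{theorem}

The directrix in (ii) is a parallel curve of a cycloid; these are the cylinders of \cite{CKY,D2}. Equation \eqref{ode} has the first integral
\begin{equation}\label{energy}
(1+cw)^2\theta_\tau^2+V(w)=a,\qquad w=\cos\theta,
\end{equation}
where $a$ is a constant and
\[
V(w)=2cw+(1+c^2)w^2+\tfrac23\,c\,w^3 .
\]
Thus the surfaces in (iii) are obtained by quadratures. This allows us to determine the complete ones.

\begin{theorem}\label{T2}
If $c\geq1$, planes are the only complete surfaces satisfying \eqref{main}. For each $0<c<1$ there are, up to similarities and coverings, exactly four other complete surfaces satisfying \eqref{main}:
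\begin{itemize}
\item[(a)] the cylinder {\rm(ii)}, with $\theta\in\mathbb R$;
\item[(b)] two surfaces of revolution diffeomorphic to $\mathbb R^2$, corresponding to $a=V(-1)$ and $a=V(1)$;
\item[(c)] an immersed torus of revolution, whose profile curve has rotation index zero.
\end{itemize}
\end{theorem}

The tori in (c) appear to be the first closed examples of the second kind in $\mathbb E^3$. They are not embedded. Hence Theorem \ref{T2} and the theorems of Hopf and Alexandrov on CMC surfaces \cite{Hopf} give

\begin{corollary}
A closed surface in $\mathbb E^3$ with pointwise 1-type Gauss map is CMC or covers one of the tori in Theorem \ref{T2}. If it is embedded or has genus zero, then it is a round sphere.
\end{corollary}

The main point of Theorem \ref{T1} is that \eqref{main} forces a continuous symmetry. Suppose that the height $t$ and the vertical component $w$ of $G$ are independent functions on $M$. In the coordinates $(t,w)$, the Gauss and Codazzi equations become polynomial identities in $w$, whose coefficients involve the mean curvature and its derivatives. Comparing coefficients gives two incompatible ordinary differential equations for the mean curvature. So $t$ and $w$ are dependent, and this produces a Killing field tangent to $M$. Eliminating from the structure equations until only polynomial relations remain is a familiar method in the theory of biharmonic hypersurfaces; see for instance \cite{HV,FHZ}.

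The paper is arranged as follows. Section 2 collects the basic equations. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. In Section 5 we show that different values of $c$ give different surfaces.

\section{Preliminaries}

Let $A=-dG$ be the shape operator of $M$, and put
\[
h=\trace A,\qquad S=\trace A^2,\qquad K=\det A.
\]
We take $\Delta=\diver\nabla$; the opposite convention only changes the sign of $f$. We have the standard formulas
\begin{equation}\label{lap}
\Delta x=hG,\qquad \Delta G=-\nabla h-SG .
\end{equation}
Let $e=(0,0,1)$ and
\[
t=\langle x,e\rangle,\qquad w=\langle G,e\rangle,\qquad T=\nabla t=e-wG,\qquad N=|T|^2=1-w^2 .
\]
Since $e$ is constant,
\begin{equation}\label{T}
\nabla_XT=wAX,\qquad \nabla w=-AT .
\end{equation}
Put $g=-cf$ and $k=1/c$. By \eqref{lap}, the tangent and normal parts of \eqref{main} are
\begin{equation}\label{sys}
\nabla h=gT,\qquad S=g\,(k+w).
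\end{equation}

The first lemma shows that it suffices to find a symmetry on one open set.

\begin{lemma}\label{uc}
Let $M$ satisfy \eqref{main}, and let $Z$ be a Killing field of $\mathbb E^3$ with $\langle Z,e\rangle\equiv0$. If $Z$ is tangent to $M$ on a nonempty open set, then it is tangent to $M$ everywhere.
\end{lemma}

\begin{proof}
Write $Z=\Omega x+Z_0$ with $\Omega$ skew-symmetric, and let $j=\langle Z,G\rangle$. For a local orthonormal frame $\{e_1,e_2\}$,
\[
\Delta j=h\langle\Omega G,G\rangle-2\sum_i\langle\Omega e_i,Ae_i\rangle+\langle Z,\Delta G\rangle
=f\langle Z,G+C\rangle=fj .
\]
Since $f$ is smooth and $M$ is connected, Aronszajn's unique continuation theorem \cite{Ar} shows that a solution of $\Delta j=fj$ which vanishes on an open set vanishes identically.
\end{proof}

Let $J$ be the rotation by $\pi/2$ on $TM$. We write
\[
A=\frac h2I+B,\qquad B^2=R\,I,\qquad R=\frac S2-\frac{h^2}4 .
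\]
Then $K=h^2/4-R$, and the Codazzi equation reads $\diver B=\frac12\nabla h$. We need the following form of the classical structure equations in a principal frame.

\begin{lemma}\label{frame}
On the set where $R>0$, put $W=(\nabla R-B\nabla h)/(4R)$. Then
\begin{equation}\label{KW}
K=\diver W,\qquad \nabla_XB=\frac{X(R)}{2R}\,B+2\langle W,JX\rangle\,JB .
\end{equation}
\end{lemma}

\begin{proof}
Let $\{e_1,e_2=Je_1\}$ be a principal frame, with principal curvatures $\lambda_{1,2}=h/2\pm\sqrt R$, and let $\omega(X)=\langle\nabla_Xe_1,e_2\rangle$. The Codazzi equation gives
\[
\omega(e_1)=\frac{e_2(\lambda_1)}{2\sqrt R},\qquad \omega(e_2)=\frac{e_1(\lambda_2)}{2\sqrt R},
\]
which means that $\omega(X)=\langle W,JX\rangle$. The first formula is now the equation $d\omega=-K\,dA$. The second follows by differentiating $B=\sqrt R\,(e_1\otimes e_1-e_2\otimes e_2)$.
\end{proof}

\section{The local classification}

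In this section $M$ satisfies \eqref{main} with $C\neq0$. Suppose that $S\not\equiv0$. By \eqref{sys}, $g\neq0$ wherever $S>0$. On an open set where $S>0$, the field $T$ cannot vanish identically, since that set would be planar. Hence there is an open set on which $\nabla h=gT\ne0$. An umbilical surface has constant mean curvature, so after shrinking we obtain a nonempty open set $U$ on which
\begin{equation}\label{U}
T\ne0,\qquad h=h(t)\neq0,\qquad g=h'(t)\neq0,\qquad R>0 .
\end{equation}
Here and below a prime denotes $d/dt$. By \eqref{sys},
\begin{equation}\label{R}
R=\frac g2(k+w)-\frac{h^2}4 .
\end{equation}
We also put
\begin{equation}\label{p}
p=\frac{g'}2(k+w)-\frac34hg,\qquad m=\langle BT,T\rangle,\qquad n=\langle BT,JT\rangle .
\end{equation}
We regard $R$, $p$, $N$ and $K$ as polynomials in $w$ whose coefficients are functions of $t$, and $p_t$ denotes the corresponding partial derivative.

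\begin{lemma}\label{ids}
On $U$ we have
\begin{equation}\label{gauss}
\beta\,m=\Phi,\qquad \beta=\frac h2\,(3g^2-hg'),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=R\Big\{\Big(p_t-\frac{hg'}4-\frac{3g^2}2\Big)N+hpw-3gRw\Big\}-p^2N-4KR^2 .
\end{equation}
Moreover,
\begin{equation}\label{level}
JT(w)=-n,\qquad JT(m)=n\Big(\frac{pN-2gm}{2R}+hw\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{T}, $\nabla w=-\frac h2T-BT$. Hence \eqref{R} and \eqref{p} give
\[
\nabla R=pT-\frac g2BT,\qquad \nabla p=\Big(p_t-\frac{hg'}4\Big)T-\frac{g'}2BT,
\]
and therefore
\[
4RW=pT-\frac{3g}2BT .
\]
From \eqref{T} and $\diver B=\frac g2T$ we get $\diver T=hw$ and $\diver(BT)=\frac g2N+2Rw$. It follows that
\begin{align*}
\diver(4RW)&=\Big(p_t-\frac{hg'}4-\frac{3g^2}4\Big)N+hpw-3gRw-2g'm,\\
\langle\nabla R,4RW\rangle&=p^2N-2gpm+\frac{3g^2}4RN .
\end{align*}
By Lemma \ref{frame}, $4KR^2=R\diver(4RW)-\langle\nabla R,4RW\rangle$. Substituting, we obtain $2(g'R-gp)\,m=\Phi$. Since $2(g'R-gp)=\beta$ by \eqref{R} and \eqref{p}, this proves \eqref{gauss}.

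The first formula in \eqref{level} is immediate from \eqref{T}. For the second, note that
\[
JT(R)=-\frac g2n,\qquad \langle W,J(JT)\rangle=-\frac{2pN-3gm}{8R},\qquad \langle JBT,T\rangle=-n .
\]
Then \eqref{KW} yields
\[
\langle(\nabla_{JT}B)T,T\rangle=-\frac{gmn}{4R}+\frac{(2pN-3gm)\,n}{4R}=\frac{(pN-2gm)\,n}{2R}.
\]
Adding $2\langle BT,\nabla_{JT}T\rangle=2w\langle BT,AJT\rangle=hwn$ gives the result.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{key}
We have $dt\wedge dw=0$ on $U$.
\end{lemma}

\begin{proof}
Suppose not. Then $(t,w)$ are coordinates on an open subset of $U$, which we take to be a coordinate rectangle. There $JT=-n\,\partial_w$ and $n\ne0$, so \eqref{level} becomes
\begin{equation}\label{lin}
R\,m_w=gm-\Psi,\qquad \Psi=\frac12pN+hwR .
\end{equation}
The polynomial $\Psi$ has degree at most $3$ in $w$. Since $p_t$ has degree at most one in $w$, with coefficient $g''/2$, formula \eqref{Phi} shows that
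\begin{equation}\label{top}
\Phi=\frac14\big(g'^2-gg''\big)w^4+\text{terms of lower degree in }w .
\end{equation}
After shrinking the interval of $t$, we are in one of two cases.

\smallskip
\textbf{Case 1.} $\beta\equiv0$. Then $hg'=3g^2$, and $\Phi\equiv0$ by \eqref{gauss}. Hence $gg''=g'^2$ by \eqref{top}. Differentiating the first relation gives $hg''=5gg'$. Therefore
\[
5g^2g'=hgg''=hg'^2=3g^2g'.
\]
So $g'=0$, and $hg'=3g^2$ gives $g=0$. This contradicts \eqref{U}.

\smallskip
\textbf{Case 2.} $\beta$ has no zeros. For each fixed $t$, the function $m=\Phi/\beta$ is a polynomial in $w$ of degree at most $4$. Thus \eqref{lin} is an identity of polynomials, valid for all real $w$. Let $m_4$ be the coefficient of $w^4$ in $m$. As $R_w=g/2$, the terms of degree $4$ in \eqref{lin} give $2gm_4=gm_4$. Hence $m_4=0$, and $gg''=g'^2$ by \eqref{top}. In other words $g'/g$ is a constant $\alpha$. Since $g=h'$, we get
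\begin{equation}\label{gh}
g=\alpha h+b
\end{equation}
for a constant $b$.

Next, differentiate \eqref{lin} twice with respect to $w$. The terms $gm_{ww}$ on the two sides cancel, and we are left with
\[
R\,m_{www}=-\Psi_{ww}=g'w+p-hg .
\]
The left-hand side vanishes at the root $w_0=h^2/(2g)-k$ of $R$. By \eqref{p}, $p(w_0)=\frac14\alpha h^2-\frac34hg$. Evaluating at $w_0$, we therefore obtain
\[
\alpha\,(3h^2-4kg)=7hg .
\]
Together with \eqref{gh}, this gives
\[
4\alpha h^2+(7b+4k\alpha^2)\,h+4k\alpha b=0 .
\]
Since $h$ is not constant, $\alpha=0$ and then $b=0$. Hence $g=0$, which again contradicts \eqref{U}.
\end{proof}

\begin{lemma}\label{sym}
The surface $M$ is everywhere tangent either to a nonzero constant horizontal vector, or to the rotation field about a vertical axis.
\end{lemma}

\begin{proof}
If $S\equiv0$, then $M$ is planar and the assertion is clear. Otherwise we work on $U$. By Lemma \ref{key}, $w$ is locally a function of $t$. By \eqref{T}, the fields $e_1=T/\sqrt N$ and $e_2=Je_1$ are then principal, with $\lambda_1=-w'(t)$ and $\lambda_2=h-\lambda_1$ depending only on $t$. The vector $e_2$ is horizontal, and \eqref{T} gives
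\[
\nabla_{e_1}e_1=0,\qquad \nabla_{e_2}e_1=\frac{w\lambda_2}{\sqrt N}\,e_2 .
\]
If $\lambda_2=0$ on an open set, these formulas show that $e_2$ is a constant vector of $\mathbb E^3$ there.

Otherwise we may assume that $\lambda_2\neq0$. Put $P=x+G/\lambda_2$, so that $e_2(P)=0$. The Codazzi equation $e_1(\lambda_2)=(\lambda_1-\lambda_2)w\lambda_2/\sqrt N$ gives
\[
e_1(P)=\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\Big(e_1+\frac{w}{\sqrt N}\,G\Big)=\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\frac e{\sqrt N}.
\]
So $P$ locally stays on a vertical line, say the one through $P_0$. Then $x-P_0$ lies in the span of $e$ and $G$, and the rotation field $e\times(x-P_0)$ is tangent to $M$ on an open set. In both cases Lemma \ref{uc} completes the proof.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{T1}:}

\smallskip
We begin with an observation. Equation \eqref{main} implies
\begin{equation}\label{cross}
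\Delta G\times(G+C)=0 .
\end{equation}
Conversely, where $\langle G+C,G\rangle=1+cw$ does not vanish, \eqref{cross} and \eqref{lap} imply \eqref{main} with $f=-S/(1+cw)$. Planes satisfy \eqref{main} with $f=0$. Assume now that $M$ satisfies \eqref{main} and is not planar. By Lemma \ref{sym} there are two cases.

\smallskip
\textbf{Case 1.} $M$ is tangent to a constant horizontal vector, say $(0,1,0)$. Locally $x=(r(s),y,t(s))$, with $(r_s,t_s)=(\cos\theta,\sin\theta)$ and $G=(-\sin\theta,0,\cos\theta)$. Equation \eqref{cross} reads
\[
0=(c+\cos\theta)(\sin\theta)_{ss}-\sin\theta\,(\cos\theta)_{ss}=\big((1+c\cos\theta)\,\theta_s\big)_s .
\]
Hence $(1+c\cos\theta)\theta_s$ is constant on $M$. If this constant is zero, then the strictly local quantity $\theta+c\sin\theta$ is constant along each directrix, so $\theta$ is locally constant and $M$ is planar. Thus $1+c\cos\theta\neq0$ and $ds=\rho\,(1+c\cos\theta)\,d\theta$ for a constant $\rho\ne0$. Integrating gives (ii).

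\smallskip
\textbf{Case 2.} $M$ is tangent to the rotation field about a vertical line, which we take to be the third axis. The points of $M$ on the axis are the zeros of a nontrivial Killing field of $M$. They are therefore isolated, and the tangent plane at each of them is horizontal. Away from these points, let $s$ be the arc length of a meridian and put $d\tau=ds/r$. Then $M$ has the form \eqref{rot}, its metric is $r^2(d\tau^2+d\varphi^2)$, and
\[
G=-\sin\theta\,e_r+\cos\theta\,e,\qquad e_r=(\cos\varphi,\sin\varphi,0).
\]
The principal curvatures are $\theta_\tau/r$ and $\sin\theta/r$, and
\[
r^2\Delta G=-\big((\sin\theta)_{\tau\tau}-\sin\theta\big)e_r+(\cos\theta)_{\tau\tau}\,e .
\]
It follows that \eqref{cross} is equivalent to \eqref{ode}.

Suppose that $1+cw=0$ at some point of $M$. Then $S=0$ there by \eqref{sys}. Whether or not this point is on the axis, it follows that $w=\pm1$ there. Hence $c=1$ and $w=-1$ at this point. By \eqref{main}, the nonnegative function $1+w$ satisfies $\Delta(1+w)=f(1+w)$. The strong maximum principle gives $w\equiv-1$, so $M$ is planar, a contradiction. Thus $1+cw$ has no zeros, and \eqref{ode} is a regular analytic equation. The complement of the axis in $M$ is connected, so all the local profile curves belong to one maximal solution. This gives (iii).

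\smallskip
In both cases the computation can be reversed, and the observation on \eqref{cross} proves the converse. \qed

\section{Complete surfaces}

In this section we study \eqref{ode} globally. Since
\[
V'(w)=2(1+cw)(c+w),
\]
multiplying \eqref{ode} by $2(1+cw)\theta_\tau$ and integrating gives \eqref{energy}.

Let $0<c<1$. Then $V$ decreases on $[-1,-c]$ and increases on $[-c,1]$. Also
\begin{equation}\label{odd}
V(w)-V(-w)=4cw+\tfrac43\,c\,w^3>0\qquad\text{for }w>0,
\end{equation}
and in particular $V(-1)<V(1)$. All solutions of \eqref{ode} are defined on $\mathbb R$, and \eqref{energy} gives the following list.
\begin{itemize}
\item If $a=V(-c)$, then $w\equiv-c$ and the surface is a right cone.
\item If $a=V(-1)$, then modulo $2\pi$ either $\theta\equiv\pi$, or $\theta$ is nonconstant and tends to $\pi$ as $\tau\to\pm\infty$.
\item If $a=V(1)$, then either $\theta\equiv0$ modulo $2\pi$, or $\theta$ moves monotonically between two consecutive multiples of $2\pi$.
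\item For every other $a>V(-c)$, the function $w$ is periodic and nonconstant. It oscillates over the interval $E_a=\{w\in[-1,1]:V(w)\le a\}$.
\end{itemize}
For each $a$, the nonconstant solution is unique up to a translation of $\tau$ and the substitutions $\theta\mapsto\pm\theta+2\pi l$, $l\in\mathbb Z$. These operations, and the constants of integration in \eqref{rot}, change the surface only by a similarity.

In the periodic case, $\log r$ changes by $2I(a)$ over one period of $w$, where
\begin{equation}\label{I}
I(a)=\int_{E_a}\frac{w\,(1+cw)\,dw}{\sqrt{(1-w^2)\,(a-V(w))}} .
\end{equation}

\begin{lemma}\label{period}
Let $0<c<1$. The function $I$ has exactly one zero, and this zero lies in $(V(-1),V(1))$.
\end{lemma}

\begin{proof}
Let $w_-(v)\in[-1,-c]$ and $w_+(v)\in[-c,1]$ be the two inverse branches of $v=V(w)$. Put
\[
F(w)=\frac{w}{(c+w)\sqrt{1-w^2}} .
\]
On either branch, the integrand of \eqref{I} equals $F(w)\,dv/(2\sqrt{a-v})$.

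\smallskip
\textbf{Case 1.} $V(-c)<a<V(-1)$. Here
\[
I(a)=\int_{V(-c)}^a\frac{F(w_+(v))-F(w_-(v))}{2\sqrt{a-v}}\,dv .
\]
As $w_-<-c$, we have $F(w_-)>(1-w_-^2)^{-1/2}$. If $w_+\le0$, then $F(w_+)\le0$. If $w_+>0$, then \eqref{odd} and the monotonicity of $V$ on $[-1,-c]$ show that $w_+<|w_-|$. Hence
\[
F(w_+)<(1-w_+^2)^{-1/2}<(1-w_-^2)^{-1/2}.
\]
In either case $F(w_+)<F(w_-)$, so $I(a)<0$.

\smallskip
\textbf{Case 2.} $a>V(1)$. Now $E_a=[-1,1]$. For $0<w<1$, \eqref{odd} gives
\[
\frac{1+cw}{\sqrt{a-V(w)}}>\frac{1-cw}{\sqrt{a-V(-w)}} .
\]
Pairing $w$ with $-w$ in \eqref{I}, we get $I(a)>0$.

\smallskip
\textbf{Case 3.} $V(-1)<a<V(1)$. Now $E_a=[-1,w_+(a)]$. If $a\le0=V(0)$, then $w_+(a)\le0$ and $I(a)<0$. Let $a>a_0=\max\{0,V(-1)\}$, and write $I=I_-+I_+$, where $I_-$ is the integral over $[-1,0]$. The function $I_-$ is negative, continuous and strictly increasing. The substitution $v=a\sigma$ gives
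\[
I_+(a)=\frac{\sqrt a}2\int_0^1\frac{F(w_+(a\sigma))}{\sqrt{1-\sigma}}\,d\sigma .
\]
Since $F$ is positive and increasing on $(0,1)$, the function $I_+$ is also continuous and strictly increasing.

As $a\uparrow V(1)$, the integrand of \eqref{I} tends to a function with a simple pole at $w=1$. By Fatou's lemma $I_+\to+\infty$, while $I_-$ stays bounded. Now let $a\downarrow a_0$. If $V(-1)\ge0$, then in the same way $I_-\to-\infty$, while $I_+$ stays bounded. If $V(-1)<0$, then $I_+\to0$ and $I_-$ has a negative limit. Hence $I$ vanishes exactly once in $(a_0,V(1))$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{T2}:}

\smallskip
Let $M$ be complete and not planar, and let $Z$ be the Killing field given by Lemma \ref{sym}. The flow of $Z$ on $M$ is complete, and the profile curves are geodesics orthogonal to its orbits. So $M$ is swept out by one complete profile geodesic. It remains to decide which profile curves can occur.

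For the cylinders (ii), $\theta$ ranges over an interval on which $1+c\cos\theta\ne0$, and $ds=\rho(1+c\cos\theta)d\theta$. The directrix has infinite length in both directions exactly when $c<1$ and $\theta$ ranges over $\mathbb R$. This gives (a).

Now let $M$ be rotational. Follow a meridian in either direction. Either it reaches the axis, in which case $w\to\pm1$, or it has infinite length. Since $|r_s|\le1$, the integral $\int ds/r$ diverges in both situations. Hence $\theta$ is defined for all $\tau\in\mathbb R$.

\smallskip
\textbf{Case 1.} $c\ge1$. Since $1+c\cos\theta\neq0$, we may assume that $\theta$ stays in an interval which is centered at $\theta_0\in\{0,\pi\}$, has length at most $2\pi$, and contains no zero of $1+c\cos\theta$. On such an interval the function $\psi=\theta-\theta_0+c\sin\theta$ is strictly monotone, vanishes at $\theta_0$, and has the same sign as $\sin\theta$. By \eqref{ode}, $\psi_{\tau\tau}=(c+\cos\theta)\sin\theta$, and so
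\[
(\psi^2)_{\tau\tau}=2\psi_\tau^2+2\psi\,(c+\cos\theta)\sin\theta\ge0 .
\]
A bounded convex function on $\mathbb R$ is constant. Therefore $\theta$ is constant and $\sin\theta=0$. Then $M$ is planar, a contradiction.

\smallskip
\textbf{Case 2.} $0<c<1$. We go through the list at the beginning of this section. The solutions $\theta\equiv0$ and $\theta\equiv\pi$ give planes. Suppose that $w\equiv-c$, or that $w$ is periodic with $I(a)\neq0$. Then $r$ decays exponentially at one end of the $\tau$-line. That end of the meridian has finite length, and $w$ does not tend to $\pm1$ along it. This is impossible on a complete surface. Two possibilities remain.

\smallskip
\textbf{Case 2.1.} $a=V(1)$ or $a=V(-1)$, and $\theta$ is not constant. If $a=V(1)$, then $w\to1$ at both ends, so $r\to0$ as $\tau\to-\infty$ and $r\to\infty$ as $\tau\to+\infty$. If $a=V(-1)$, then $w\to-1$ and the two ends exchange roles. The end where $r\to\infty$ has infinite length.

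We check that the surface closes up smoothly at the other end. Let $\vartheta$ be the difference between $\theta$ and its limit there. Since $V'(\pm1)=\pm2(1\pm c)^2$, equation \eqref{energy} shows that $\vartheta_\tau$ is an odd analytic function of $\vartheta$. Its derivative at $\vartheta=0$ is $1$ if $a=V(1)$, and $-1$ if $a=V(-1)$. In both cases
\[
\frac{d\log r}{d\vartheta}=\frac{\cos\theta}{\vartheta_\tau}=\frac1\vartheta+(\text{an odd analytic function of }\vartheta).
\]
Hence $r$ extends to an odd analytic function of $\vartheta$ with nonzero derivative at $0$. Then $dt/dr=\tan\vartheta$ is an odd analytic function of $r$, and $t$ is an analytic function of $r^2$. So the surface extends analytically across the axis, and \eqref{main} holds there by continuity, with $f=-S/(1+cw)$. We obtain the two complete surfaces in (b).

\smallskip
\textbf{Case 2.2.} $w$ is periodic and $I(a)=0$. By Lemma \ref{period} this happens for exactly one $a$, and $V(-1)<a<V(1)$. Modulo $2\pi$, the function $\theta$ then oscillates across $\pi$ inside $(0,2\pi)$. Let $L$ be the time between two consecutive crossings. By \eqref{energy}, the velocities at these crossings are opposite. Since \eqref{ode} is invariant under $\theta\mapsto2\pi-\theta$, it follows that
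\[
\theta(\tau+L)=2\pi-\theta(\tau).
\]
Thus $w$ has period $L$, and so does $r$, because $I(a)=0$. On the other hand, $t_\tau=r\sin\theta$ changes sign under $\tau\mapsto\tau+L$. Hence $t$ has period $2L$. The profile curve is therefore a closed regular curve in the half-plane $r>0$. Its tangent angle $\theta$ is periodic, so its rotation index is zero. In particular it is not a simple curve, nor a multiple cover of one. This gives the torus in (c), and the proof is complete. \qed

\section{A final remark}

For a nonplanar surface, the vector $C$ in \eqref{main} is uniquely determined by $G$. Indeed, suppose that \eqref{main} holds with two different vectors $C_1$ and $C_2$. On the open set where $S>0$ we have $\Delta G\neq0$ by \eqref{lap}. Hence $G+C_1$ and $G+C_2$ are parallel there, that is,
\[
(G+C_1)\times(C_2-C_1)=0 .
\]
So $G$ takes its values in the intersection of a line with the unit sphere. It is then locally constant, which contradicts $S>0$.

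Taking $C_2=0$, we see that no nonplanar surface in Theorem \ref{T1} is CMC. Moreover, $c=|C|$ is unchanged by similarities and by reversing the orientation. The tori of Theorem \ref{T2} therefore form a one-parameter family of pairwise non-similar surfaces.

The proof of Lemma \ref{key} relies on the fact that $M$ has dimension two. We do not know whether hypersurfaces of higher dimension satisfying \eqref{main} with $C\ne0$ must have a continuous symmetry.

\end{document}
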